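# A short proof of Marshall's lemma for convex densities

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dümbgen, Rufibach and Wellner [*IMS Lecture Notes Monogr. Ser.* **55** (2007) 101–107] extended Marshall's lemma to the least squares and maximum likelihood estimators of a convex density on $[0,\infty)$. We give a short proof of their theorem, with the same constants, starting from the definition of the estimators. It uses one family of perturbations, an integration by parts, and the fact that a concave function lies above its chords.

## 1. Introduction

Consider a sample $X_1,\ldots,X_n$ from a distribution function $F$ with density $f$ on $[0,\infty)$, and write $\mathbb{F}$ for its empirical distribution function. If $f$ is non-increasing and $\hat F$ is the integral of Grenander's [6] estimator, then Marshall's [9] lemma states that

$$\|\hat F-F\|_\infty\le\|\mathbb{F}-F\|_\infty .$$

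For convex $f$, Dümbgen, Rufibach and Wellner [5] obtained this inequality with a factor $2$ for the least squares estimator, and a one-sided version for the maximum likelihood estimator. Their theorem is applied in Balabdaoui and Wellner [3] and Chen and Wellner [4]. For integrated, discrete and log-concave analogues see Balabdaoui and Rufibach [2], Balabdaoui and Durot [1], and Kim, Guntuboyina and Samworth [8].

The proof in [5] has two parts. One compares $\hat F$ with $\mathbb{F}$ by means of five families of perturbations, each followed by a passage to the limit. The other bounds $\hat F-F$ by a parabola on either side of an extremum, via an auxiliary linear function and a sign-change argument. The parabola comparison reappears in [8].

We follow [5] in examining an extremum of $\hat F-F$ between two knots, and the intermediate statements (4), (5) and (8) below are essentially theirs. What changes is how they are obtained. The limiting perturbations are replaced by the identity (6), which reads off (4) and (5) for the maximum likelihood estimator from the first-order conditions. The parabola comparison is replaced by a single integration of the trapezoid (Hermite–Hadamard) inequality, which covers maxima and minima together. Apart from the existence of the estimators, no earlier result on them is assumed.

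## 2. Convex densities

From now on $f$ is convex. We fix a sample with all $X_i>0$, an event of probability one. Let $\mathcal K$ be the cone of convex, integrable functions on $[0,\infty)$. Its members are nonnegative and non-increasing, and we take them to be continuous at $0$, since the value there plays no role. The estimators $\hat f_{ml}$ and $\hat f_{ls}$ are the minimizers over $\mathcal K$ of

$$Q_{ml}(h):=\int_0^\infty h(x)\,dx-\int\log h\,d\mathbb{F}\qquad\text{and}\qquad Q_{ls}(h):=\frac12\int_0^\infty h(x)^2\,dx-\int h\,d\mathbb{F},$$

respectively. They exist and are unique by Groeneboom, Jongbloed and Wellner [7]. We drop the subscript when a statement applies to both, and put $\hat F(x):=\int_0^x\hat f(y)\,dy$. Note that $\hat f_{ml}(X_i)>0$ for all $i$, because $Q_{ml}(\hat f_{ml})$ is finite. Define

$$N(x):=\begin{cases}x-\int_{[0,x]}(1/\hat f)\,d\mathbb{F}&\text{if }\hat f=\hat f_{ml},\\[2pt] \hat F(x)-\mathbb{F}(x)&\text{if }\hat f=\hat f_{ls},\end{cases}\qquad H(r):=\int_0^rN(x)\,dx=\int(r-x)_+\,dN(x).$$

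The following first-order conditions are due to [7]. We include the standard argument to keep the paper self-contained.

**Proposition 1.** *There are knots $0=t_0<t_1<\cdots<t_m$ and weights $c_j>0$ such that $\hat f(x)=\sum_{j=1}^m c_j(t_j-x)_+$. Moreover,*

$$H\ge0\qquad\text{and}\qquad H(t_j)=N(t_j)=0\quad\text{for }0\le j\le m. \tag{1}$$

*Proof.* Let $\ell_i$ be a supporting line of $\hat f$ at $X_i$. The function $h:=\max(0,\ell_1,\ldots,\ell_n)$ lies in $\mathcal K$, is at most $\hat f$, and agrees with $\hat f$ at every $X_i$. Hence $h=\hat f$, as otherwise $Q(h)<Q(\hat f)$. Being convex, piecewise linear and integrable, $\hat f$ has the stated form.

The derivative of $\epsilon\mapsto Q\big(\hat f+\epsilon(r-\cdot)_+\big)$ at $0$ is $H(r)$. The perturbed function lies in $\mathcal K$ for $\epsilon\ge0$, and for $\epsilon\ge-c_j$ if $r=t_j$ with $j\ge1$. Thus $H\ge0$ and $H(t_j)=0$. In particular $t_j$ minimizes $H$, so $N(t_j-)\le0\le N(t_j)$. Since $N$ jumps only downwards, $N(t_j)=0$. Finally, $H(0)=N(0)=0$ by definition. $\square$

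Here is the result to be proved.

**Theorem 1** (Dümbgen, Rufibach and Wellner [5])**.**

$$\inf_{[0,\infty)}(\hat F_{ml}-F)\ \ge\ \frac32\inf_{[0,\infty)}(\mathbb{F}-F)-\frac12\sup_{[0,\infty)}(\mathbb{F}-F), \tag{2}$$

$$\|\hat F_{ls}-F\|_\infty\ \le\ 2\,\|\mathbb{F}-F\|_\infty. \tag{3}$$

We first restate (1) in terms of $\hat F-\mathbb{F}$. Throughout, $\int_t^r$ means $-\int_r^t$ when $r<t$.

**Lemma 1.** *For both estimators,*

$$\hat F=\mathbb{F}\quad\text{on }\{t_0,\ldots,t_m\}\cup[t_m,\infty), \tag{4}$$

$$\int_t^r(\hat F-\mathbb{F})(x)\,dx\ \ge\ 0\quad\text{for every knot }t\text{ and all }r\ge t. \tag{5}$$

*For $\hat f_{ls}$, the inequality in (5) also holds for $0\le r<t$.*

*Proof of Lemma 1.* For $\hat f_{ls}$ we have $\hat F-\mathbb{F}=N$. By (1), this vanishes at the knots, and the integral in (5) equals $H(r)\ge0$ for every $r\ge0$.

For $\hat f_{ml}$ we have $d(\hat F-\mathbb{F})=\hat f\,dN$. With $\hat f'$ denoting the right derivative, integration by parts gives

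$$(\hat F-\mathbb{F})(x)\ =\ \hat f(x)N(x)-\int_0^x\hat f'\,dH\ =\ \hat f(x)N(x)-\hat f'(x)H(x). \tag{6}$$

The second equality holds because $\hat f'$ changes only at the knots, where $H=0$. By (1), the right side vanishes at the knots. It also equals $(\hat fH)'-2\hat f'H\ge(\hat fH)'$ almost everywhere, since $\hat f'\le0\le H$. So the integral in (5) is at least $\hat f(r)H(r)\ge0$.

For either estimator, $\hat F-\mathbb{F}=\mathbb{F}(t_m)-\mathbb{F}\le0$ on $[t_m,\infty)$. By (5) with $t=t_m$ and right-continuity, it vanishes there. $\square$

*Proof of Theorem 1.* Put $G:=\hat F-F$ and $E:=\mathbb{F}-F$, and let $\alpha$ and $\beta$ be the infimum and supremum of $E$. It suffices to show that

$$G\ge\frac{3\alpha-\beta}2\quad\text{for both estimators},\qquad G\le\frac{3\beta-\alpha}2\quad\text{for }\hat f_{ls}. \tag{7}$$

Both bounds hold wherever $G=E$. By (4), we therefore need only check them at a point $r$ where the continuous function $G$ attains its minimum or maximum over $[0,t_m]$, and we may assume that $a<r<b$ for consecutive knots $a,b$. On $(a,b)$ the derivative $g:=G'=\hat f-f$ is concave, and $g(r)=0$.

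Let $x\in(a,b)$ with $x\ne r$. Between $x$ and $r$ the function $g$ lies above its chord, so its mean there is at least $g(x)/2$:

$$\frac{G(r)-G(x)}{r-x}\ \ge\ \frac{g(x)}2 .$$

Multiply by $2(r-x)$ and integrate from $t\in\{a,b\}$ to $r$. For $t=b$ both operations reverse the inequality, so in either case

$$0\ \le\ \int_t^r\big[\,2G(r)-2G(x)-(r-x)g(x)\,\big]\,dx\ =\ (r-t)\big[2G(r)+G(t)\big]-3\int_t^rG(x)\,dx. \tag{8}$$

By Lemma 1, $G(t)=E(t)$ and $\int_t^rG\ge\int_t^rE$. This holds with $t=a$ for both estimators, and also with $t=b$ for $\hat f_{ls}$. Inserting it into (8) and dividing by $r-t$ yields, respectively,

$$2G(r)\ \ge\ \frac3{r-a}\int_a^rE(x)\,dx-E(a)\ \ge\ 3\alpha-\beta,$$

$$2G(r)\ \le\ \frac3{b-r}\int_r^bE(x)\,dx-E(b)\ \le\ 3\beta-\alpha .$$

This proves (7), and hence (2) and (3). $\square$
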